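\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\begin{center}
{\bf\Large Occupation times of Poisson systems of independent particles\\[.2cm]
along random paths: the critical dimension for intermittency}
\end{center}
\begin{center}
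Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip.5cm

\noindent{\bf Abstract}
\medskip

We consider a Poisson system of particles in $\Z^d$ which perform independent symmetric
random walks of index $\alpha\in(0,2]$, and its occupation time along one more such walk,
with jump rate $\kappa$. Averaging the exponential of this occupation time over the walk
gives the solution of the parabolic Anderson equation with the particles as catalysts. We
prove that the critical dimension for intermittency is $d=2\alpha$. For
$\alpha<d\le2\alpha$ the almost sure growth rate and all finite growth rates of moments are
distinct, for every $\kappa$. For $d>2\alpha$ two consecutive moment rates differ exactly
when $\kappa$ is below a finite threshold. For simple random walks this proves the
conjecture of G\"artner, den Hollander and Maillard in dimension $3$, disproves it in
dimension $4$, and proves it in dimensions $d\ge5$ except for the strict ordering of the
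thresholds. The conjecture fails in dimension $4$ because the walk becomes subdiffusive under
the annealed measure, which we show happens if and only if $d\le 2\alpha$.

\section{Introduction}

Occupation times of independent particles started from a Poisson measure have been
investigated at the level of fluctuations \cite{BGT1,BGT2,BGT} and of large deviations
\cite{CG,DW}. If the motion has index $\alpha$ and the initial intensity is homogeneous, the
results change their form at one dimension only, $d=\alpha$. A second critical dimension,
$d=2\alpha$, appears when the particles branch \cite{BGT2,DGW}. Bojdecki, Gorostiza and
Talarczyk \cite{BGT} found a second threshold without branching, by taking an initial
intensity which decays like $|x|^{-\gamma}$. For $d>\alpha$, the total occupation time of a
ball is unbounded if $\gamma\le\alpha$, and it has finite mean if $\gamma>\alpha$.

Here the system is homogeneous, but the point of observation moves. An exponential weight on
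the occupation time then surrounds the observer with an inhomogeneous Poisson cloud, whose
decay exponent is $\gamma=d-\alpha$. We show that the threshold $\gamma=\alpha$, that is
$d=2\alpha$, decides a question about intermittency raised by the work \cite{GH}.

The model is the following. Let $a$ be a symmetric irreducible probability kernel on $\Z^d$
with $a(0)=0$. We assume that
\begin{equation}\label{H}
\text{either}\quad \alpha=2\ \text{ and }\ \sum_x|x|^2a(x)<\infty,\qquad\text{or}\quad
0<\alpha<2\ \text{ and }\ a(x)\asymp|x|^{-d-\alpha}\ \ (x\ne0).
\end{equation}
At time $0$ the sites carry independent Poisson numbers of particles with mean $\nu>0$. The
particles jump independently at rate $\rho>0$ according to $a$. Let $N_s(x)$ be the number
of particles at $x$ at time $s$, and let $\PP,\EE$ refer to this system. Let $X$ be an
independent walk from the origin with kernel $a$ and rate $\kappa$, with law $P_\kappa$ and
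expectation $E_\kappa$. For $\beta>0$ put
\begin{equation}\label{u}
u_t=E_\kappa\exp\Big(\beta\int_0^tN_s(X_s)\,ds\Big).
\end{equation}
By the Feynman-Kac formula, $u_t$ is the total mass of the solution of the parabolic
Anderson equation
\[
\partial_tv=\kappa\,(a*v-v)+\beta N_tv
\]
with $v_0=\delta_0$. By reversibility it also has the law of $v_t(0)$ when $v_0\equiv1$,
which is the convention of \cite{GH}. The quenched and annealed Lyapunov exponents are
\[
\lambda_0=\limsup_{t\to\infty}\frac1t\log u_t,\qquad
\lambda_m=\lim_{t\to\infty}\frac1{mt}\log\EE u_t^m,\quad m=1,2,\dots
\]
For $m\ge2$ the system is called {\it $m$-intermittent} if $\lambda_m>\lambda_{m-1}$. It is
called intermittent if $\lambda_2>\lambda_1$.

The almost sure growth was studied by Kesten and Sidoravicius \cite{KS}, and later in
\cite{GHM2}. G\"artner and den Hollander \cite{GH} analysed the moments for simple random
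walks. They found when $\lambda_m$ is finite, and they proved intermittency for small
$\kappa$ in all dimensions $d\ge3$. They also proved it for large $\kappa$ in $d=3$, where
the asymptotics of $\lambda_m$ contain a polaron term which depends on $m$. For $d\ge4$ this
term is absent. These results led to the following conjecture, stated in the survey
\cite{GHM1}:
\begin{quote}
For $d=3$ the system is intermittent for every $\kappa$. For $d\ge4$ there are thresholds
$0<\kappa_2<\kappa_3<\cdots$ such that it is $m$-intermittent if and only if
$\kappa<\kappa_m$.
\end{quote}
Partial results of this kind for finitely many catalysts are in \cite{CGM}. For the Poisson
system we know of no earlier result which decides the question for intermediate $\kappa$ in
$d=3$, or for large $\kappa$ in any $d\ge4$.

We find that the dividing line lies between dimensions $4$ and $5$. The reason can be
described informally. The cloud of one walker attracts a second walker with a potential of
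order $|x|^{\alpha-d}$, while keeping a walker within distance $|x|$ costs
$\kappa|x|^{-\alpha}$ per unit time. For $d=2\alpha$ the two terms have the same order, and
Hardy's inequality suggests that a large $\kappa$ prevents binding. However, each walker is
also held back by its own cloud. For $d\le2\alpha$ this effect accumulates over scales and
drives the effective value of $\kappa$ to zero.

As in \cite{BGT} and \cite{GH}, the proofs start from the Laplace functional of the
occupation time. The main observation is that its expansion is a ferromagnetic interaction
for the path $X$, to which the duplication argument of Ginibre \cite{Gi} can be adapted.
This gives both the slowing down of the walk and the monotonicity in $\kappa$. Comparison
inequalities of other kinds were used to bound the effective mass of the polaron in
\cite{BP,Se}, and subdiffusivity among moving traps in $d=1$ was proved in \cite{ADS}. To
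pass from a slow walk to intermittency we use size biasing \cite{Bi} and a coarse grained
fractional moment argument, in the spirit of Lacoin \cite{La}. For $d>2\alpha$ we combine a
renewal decomposition, like the one of Mukherjee and Varadhan \cite{MV}, with the moment
method for directed polymers \cite{Bo}.

We write $p_t$ for the transition probabilities of the walk with rate $1$. The letters $C,c$
denote positive constants which may change from line to line, and $f\asymp g$ means
$cg\le f\le Cg$.

Section 2 contains the statements and Section 3 the proofs. Elementary properties of the
exponents are collected in the Appendix.

\section{Results}

Let
\[
G=\int_0^\infty p_t(0)\,dt,\qquad G^*=\int_0^\infty t\,p_t(0)\,dt,\qquad
\theta=\frac{\beta G}{\rho},\qquad W_t=\frac{u_t}{\EE u_t}.
\]
Under \eqref{H}, $G$ is finite if and only if $d>\alpha$, and $G^*$ is finite if and only if
$d>2\alpha$. The exponent $\lambda_m$ is finite if and only if $m\theta<1$ (Appendix). We
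therefore assume throughout that $d>\alpha$ and $\theta<1$. Unless stated otherwise,
$\kappa>0$. We begin with the low dimensions.

\begin{theorem}\label{t:low}
Let $\alpha<d\le2\alpha$. For every $\kappa>0$ there are $C,c>0$ such that
\begin{equation}\label{frac}
\EE W_t^{1/2}\le Ce^{-ct},\qquad t\ge0.
\end{equation}
Consequently $\lambda_0<\lambda_1<\dots<\lambda_m$ whenever $m\theta<1$.
\end{theorem}

For the high dimensions we need the constants
\begin{equation}\label{const}
K_m=\frac{\nu\beta^2}{(1-m\theta)^2},\qquad B=\frac{K_1G^*}{\rho^2},\qquad
\bar\kappa_m=\frac{2(m-1)K_mG^*e^{2B}}{\rho}.
\end{equation}

\begin{theorem}\label{t:high}
Let $d>2\alpha$, $m\ge2$ and $m\theta<1$.

{\rm(a)} The difference $\lambda_m-\lambda_1$ is nonincreasing in $\kappa$. There is
$\kappa_m\in(0,\infty)$, nondecreasing in $m$, such that the system is $m$-intermittent if
and only if $\kappa<\kappa_m$.

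{\rm(b)} The threshold satisfies
\[
\frac{(m-1)\,\nu\beta\theta}{(1-\theta)(1-m\theta)}\le\kappa_m\le\bar\kappa_m .
\]

{\rm(c)} If $\kappa>\bar\kappa_m$, then $\sup_t\EE W_t^m<\infty$ and
$\lambda_0=\lambda_1=\dots=\lambda_m$.
\end{theorem}

The jump rates in \cite{GH,GHM1} are $2d\kappa$ and $2d\rho$, which does not affect the
following consequence.

\begin{corollary}\label{c:srw}
Let $a$ be the simple random walk kernel, $d\ge3$ and $2\theta<1$. The system is
intermittent for every $\kappa$ if and only if $d\in\{3,4\}$. The quenched and the annealed
exponents $\lambda_0$ and $\lambda_1$ coincide for large $\kappa$ if and only if $d\ge5$.
\end{corollary}

\begin{remark}
{\rm (a) We do not prove that $\kappa_m<\kappa_{m+1}$ for every $m$. This is the only part
of the conjecture which remains undecided. By Theorem \ref{t:high}(b), $\kappa_m$ is of
order $(m-1)\nu\beta^2/\rho$ when $m\theta\le1/2$ and $B\le1$, so the thresholds are not all
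equal if $\beta$ is small.

(b) The proof of Theorem \ref{t:high} does not use \eqref{H}. It applies to every symmetric
irreducible kernel with $G^*<\infty$.}
\end{remark}

The same dimension governs the path. Its annealed law is
\[
\mu_t(dX)=\frac1{\EE u_t}\,\EE\exp\Big(\beta\int_0^tN_s(X_s)\,ds\Big)P_\kappa(dX).
\]

\begin{theorem}\label{t:path}
For every $\kappa>0$, the law of $t^{-1/\alpha}X_t$ under $\mu_t$ converges to $\delta_0$ as
$t\to\infty$ if and only if $d\le2\alpha$.
\end{theorem}

\section{Proofs}

\subsection{General scheme}

Let $\psi(k)=\sum_xa(x)(1-\cos k\cdot x)$, and let $dk$ be normalized Lebesgue measure on
$[-\pi,\pi]^d$. Then
\begin{equation}\label{fourier}
p_t(x)=\int e^{-t\psi(k)}\cos(k\cdot x)\,dk,\qquad G^*=\int\psi(k)^{-2}dk .
\end{equation}
We have $\psi\le2$, and \eqref{H} gives $\psi(k)\asymp|k|^\alpha$ on $[-\pi,\pi]^d$. Since
$1-\cos k\cdot x\le|k|^2|x|^2$, it follows that for some $c_0>0$
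\begin{equation}\label{heat}
p_t(x)\le p_t(0)\asymp(1+t)^{-d/\alpha},\qquad
p_t(x)\ge\tfrac12p_t(0)\quad\text{if }t\ge1,\ |x|\le c_0t^{1/\alpha}.
\end{equation}

The trajectories $Y$ of the particles form a Poisson process. Its intensity $\Pi$ is
stationary and reversible. The set $\{Y_s=x\}$ has mass $\nu$, and on this set the past and
the future are independent walks of rate $\rho$ from $x$. Put
$L(X,Y)=\int_0^t\one\{Y_s=X_s\}ds$. Let $X^1,\dots,X^m$ be independent copies of $X$; we
keep the symbol $E_\kappa$ for their joint expectation. The exponential formula for Poisson
processes gives
\begin{equation}\label{laplace}
\EE u_t^m=E_\kappa\exp\int\big(e^{\beta\sum_jL(X^j,Y)}-1\big)\Pi(dY)
=e^{m\nu\beta t}\,E_\kappa e^{F^m_t},
\end{equation}
where, after expanding the inner exponential,
\begin{equation}\label{chains}
F^m_t=\nu\sum_{n\ge2}\beta^n\sum_{j_1,\dots,j_n=1}^m\ \int\limits_{0<s_1<\dots<s_n<t}\
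\prod_{i=1}^{n-1}p_{\rho(s_{i+1}-s_i)}\big(X^{j_{i+1}}_{s_{i+1}}-X^{j_i}_{s_i}\big)\,
ds_1\cdots ds_n .
\end{equation}
We write $F_t=F_t^1$. We call a sequence $(s_1,j_1),\dots,(s_n,j_n)$ a {\it chain}, two
consecutive entries a {\it link}, and the corresponding term of \eqref{chains} the {\it
weight} of the chain. Extending a chain by one link at a given end multiplies the total
weight by at most $m\beta\int_0^\infty p_{\rho\tau}(0)d\tau=m\theta$. So, for $m\theta<1$,
the chains which contain the link $(s,i),(s',j)$ have total weight at most
\begin{equation}\label{link}
K_m\,p_{\rho(s'-s)}(X^j_{s'}-X^i_s)\,ds\,ds'.
\end{equation}
In particular $0\le F^m_t\le Ct$.

Consider the linear forms $\omega(X)=\sum_{i=1}^nk_i\cdot X^{j_i}_{s_i}$, with
$k_i\in\R^d$ and $s_i\in[0,t]$. Let $\cP$ be the cone of functions of the $m$ paths which
are mixtures of the functions $\cos\omega$ with respect to a finite positive measure. The
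cone is closed under sums, products and exponentials. We write $H'\succeq H$ if
$H'-H\in\cP$. By \eqref{fourier}, the total weight of any family of chains specified by
times and labels belongs to $\cP$.

For walks with symmetric jump measure and characteristic exponent $\Psi$, the mean of
$\cos\omega$ has the form $\exp(-\sum_j\int_0^t\Psi(q_j(s))ds)$, with step functions $q_j$
determined by $\omega$. Hence
\begin{equation}\label{decr}
\begin{array}{c}
\text{the mean of any $A\in\cP$ is nonnegative, and it does not increase}\\
\text{when the symmetric jump measure of the walks is increased.}
\end{array}
\end{equation}

For bounded $H$ let $Z(H)=E_\kappa e^H$ and $\av{A}_H=E_\kappa[Ae^H]/Z(H)$, and let
$\Cov_H$ be the corresponding covariance. Thus $\mu_t=\av{\cdot}_{F_t}$. Let $J$ be the
total number of jumps of the walks during $[0,t]$.

\begin{lemma}\label{l:gin}
Let $A,H,\Xi\in\cP$. Then

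{\rm(a)} $\Cov_H(A,\Xi)\ge0$ and
$\av{A}_{H+\Xi}\ge\av{A}_H+e^{-2\|\Xi\|_\infty}\Cov_H(A,\Xi)$;

{\rm(b)} $\av{J}_{H+\Xi}\le\av{J}_H$.
\end{lemma}

\noindent{\bf Proof} Let $X$ and $X'$ be independent copies of the $m$-tuple of walks. Their
jumps, taken together, form a Poisson process. Write the $i$-th jump as $e_iy_i$, where
$e_i=\pm1$ and $y_i$ is a fixed representative of the pair $\{\pm y_i\}$. Put $e_i'=e_i$ if
this jump belongs to $X$, and $e_i'=-e_i$ if it belongs to $X'$. Condition on the jump
times, their labels $j$, and the $y_i$. Then the sign vectors $e$ and $e'$ are independent
and uniformly distributed. The process $U=X+X'$ is a function of $e$, and $V=X-X'$ is the
same function of $e'$. Moreover,
\begin{align*}
\cos\omega(X)+\cos\omega(X')&=2\cos\tfrac{\omega(U)}2\,\cos\tfrac{\omega(V)}2,\\
\cos\omega(X')-\cos\omega(X)&=2\sin\tfrac{\omega(U)}2\,\sin\tfrac{\omega(V)}2,\\
J(X)-J(X')&=\textstyle\sum_ie_ie_i' .
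\end{align*}
So $J(X)-J(X')$, and $A(X)+A(X')$ and $A(X')-A(X)$ for any $A\in\cP$, are positive
semidefinite kernels in $(e,e')$. Sums and pointwise products of such kernels are positive
semidefinite. The mean of such a kernel at two independent, identically distributed
arguments is nonnegative. Now
\[
2Z(H)^2\Cov_H(A,\Xi)=E_\kappa\big[(A(X')-A(X))\,(\Xi(X')-\Xi(X))\,e^{H(X)+H(X')}\big].
\]
Expanding the exponential, we see that this quantity is nonnegative, and that it is
nondecreasing in $H$ for the order $\succeq$. For $0\le v\le1$ this yields
\[
\frac d{dv}\av{A}_{H+v\Xi}=\Cov_{H+v\Xi}(A,\Xi)\ge\frac{Z(H)^2}{Z(H+v\Xi)^2}\Cov_H(A,\Xi)
\ge e^{-2\|\Xi\|_\infty}\Cov_H(A,\Xi),
\]
which proves (a). The same identity with $J$ in place of $A$ gives
$\Cov_{H+v\Xi}(J,\Xi)\le0$, because now it is $J(X)-J(X')$ that is positive semidefinite.
This proves (b). \qed

For $d\le2\alpha$ we first use Lemma \ref{l:gin} to show that the annealed walk is slow. We
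deduce that it stays close to a member of a small family of paths. Its cloud can then be
detected in the particle system without knowing the walk, and this gives \eqref{frac}. For
$d>2\alpha$ we show instead that the walk spreads at its natural speed, and we bound the
interaction between different walks. From here until the proof of Theorem \ref{t:high} we
take $m=1$.

\subsection{Slowing down of the walk for $d\le2\alpha$}

It is enough to use half of the weight of the chains with one link,
\[
H_t=\frac{\nu\beta^2}2\iint_{0<s<s'<t}p_{\rho(s'-s)}(X_{s'}-X_s)\,ds\,ds',\qquad
F_t\succeq2H_t .
\]
The other half is needed in the next subsection.

\begin{proposition}\label{p:slow}
Let $d\le2\alpha$ and $\eps>0$. There are $C_\eps,k_\eps>0$ such that, for all
$0\le s\le s'\le t$, all $H\succeq H_t$ and all $|k|\le k_\eps$,
\[
1-\av{\cos k\cdot(X_{s'}-X_s)}_H\le\big(\eps(s'-s)+C_\eps\big)|k|^\alpha .
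\]
\end{proposition}

\noindent{\bf Proof} Put $\chi_T(k)=\av{\cos k\cdot X_T}_{H_T}\in[0,1]$. Cut $[s,s']$ into
$n$ intervals of length $T$ and a shorter remainder. Keep only the links of $H_t$ which lie
inside one of the $n$ intervals. Under the resulting measure the increments over the pieces
are independent and symmetric, so Lemma \ref{l:gin}(a) gives
\[
\av{\cos k\cdot(X_{s'}-X_s)}_H\ge\chi_T(k)^n\,e^{-\kappa T\psi(k)}
\ge1-n(1-\chi_T(k))-\kappa T\psi(k).
\]
It is therefore sufficient to prove that
\begin{equation}\label{goal}
\inf_{T>0}\ \limsup_{k\to0}\ \frac{1-\chi_T(k)}{T|k|^\alpha}=0 .
\end{equation}

{\it The case $\alpha<2$.} Fix $T$, and let $x_1,x_2,\dots$ be the jumps during $[0,T]$. For
complex numbers $z_i$ of modulus one,
$|\prod z_i-1-\sum(z_i-1)|\le\sum_{i<j}|z_i-1||z_j-1|$. Hence
\[
1-\cos k\cdot X_T\le\sum_i(1-\cos k\cdot x_i)
+\sum_{i<j}(2\wedge|k||x_i|)\,(2\wedge|k||x_j|).
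\]
Since $H_T$ is bounded, the mean of the last sum is at most
$C(T)\big(\sum_xa(x)(2\wedge|k||x|)\big)^2$. By \eqref{H} this is $o(|k|^\alpha)$. By the
Mecke formula, the mean of the first sum is
\[
\kappa\sum_xa(x)(1-\cos k\cdot x)\int_0^T
\frac{E_\kappa\exp H_T(X+x\one_{[s,T]})}{Z(H_T)}\,ds .
\]
As $|x|\to\infty$, the weight of the links which pass over $s$ tends to zero. So the
integrand converges boundedly to
\[
R(s,T)=\frac{Z(H_s)\,Z(H_{T-s})}{Z(H_T)}\le1 .
\]
Any finite set of values of $x$ contributes $O(|k|^2)$. Therefore
\begin{equation}\label{jumps}
\limsup_{k\to0}\frac{1-\chi_T(k)}{\psi(k)}\le\kappa\int_0^TR(s,T)\,ds .
\end{equation}
Let $\Xi$ be the part of $H_T$ which comes from links passing over $s$. Then
$1/R(s,T)=\av{e^\Xi}_{H_T-\Xi}$. Jensen's inequality and Lemma \ref{l:gin}(a) give
\[
-\log R(s,T)\ge\av{\Xi}_{H_T-\Xi}\ge E_\kappa\Xi
=\frac{\nu\beta^2}2\int_0^s\!\!\int_s^Tp_{(\rho+\kappa)(s''-s')}(0)\,ds''ds' .
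\]
Since $G^*=\infty$, this tends to infinity as $\min(s,T-s)\to\infty$. So the right side of
\eqref{jumps} is $o(T)$, and \eqref{goal} follows.

{\it The case $\alpha=2$.} Here $d=3$ or $4$. Apply Lemma \ref{l:gin}(a) to
$A=\cos k\cdot X_t$ and let $k\to0$ along each coordinate axis. For $H,\Xi\in\cP$ we obtain
\begin{equation}\label{var}
\av{|X_t|^2}_{H+\Xi}\le\av{|X_t|^2}_H+e^{-2\|\Xi\|_\infty}\Cov_H(|X_t|^2,\Xi),\qquad
\Cov_H(|X_t|^2,\Xi)\le0 .
\end{equation}
Let $\Gamma$ be the covariance matrix of $a$, and let $T\Sigma_T$ be that of $X_T$ under
$\av{\cdot}_{H_T}$. By \eqref{var}, the function $T\tr\Sigma_T$ is subadditive and at most
$\kappa T\tr\Gamma$. Hence $\tr\Sigma_T$ converges to a limit $r$ as $T\to\infty$. Since
$1-\chi_T(k)\le|k|^2\,T\tr\Sigma_T$, we have to show that $r=0$.

Fix $T$ and let $t=nT\ge1$ with $n\ge3$. Let $H$ be the part of $H_t$ which comes from links
inside one of the $n$ consecutive blocks of length $T$, and let
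\[
\Xi=\frac{\nu\beta^2}2\int_0^{1/3}\!\!\int_{2/3}^1
t^{d/2}\,p_{\rho t(s'-s)}(X_{ts'}-X_{ts})\,ds'ds .
\]
This is $t^{d/2-2}\le1$ times the weight in $H_t$ of the links from the first third of
$[0,t]$ to the last third. Thus $H_t\succeq H+\Xi$. By \eqref{heat}, $\|\Xi\|_\infty$ is
bounded independently of $n$ and $T$. Hence \eqref{var} gives
\begin{equation}\label{step}
\tr\Sigma_t\le\tr\Sigma_T+c\,\Cov_H(t^{-1}|X_t|^2,\Xi),
\end{equation}
with $c>0$ independent of $n$ and $T$.

Under $\av{\cdot}_H$ the blocks are independent, identically distributed and symmetric. As
$n\to\infty$, the finite dimensional distributions of $t^{-1/2}X_{t\,\cdot}$ converge to
those of a Brownian motion $\xi$ with covariance matrix $\Sigma_T$, and $t^{-1}|X_t|^2$ is
uniformly integrable. Let $\mathsf g_A$ denote the centered Gaussian density with covariance
matrix $A$. By the local limit theorem, the covariance in \eqref{step} converges to
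\[
\frac{\nu\beta^2}2\int_0^{1/3}\!\!\int_{2/3}^1
\Cov\big(|\xi_1|^2,\ \mathsf g_{\tau\rho\Gamma}(\xi_{s'}-\xi_s)\big)\,ds'ds,
\qquad\tau=s'-s .
\]
Only the increment $\xi_{s'}-\xi_s$ contributes to this covariance. Weighting its law by
$\mathsf g_{\tau\rho\Gamma}$ gives total mass $\mathsf g_{\tau(\rho\Gamma+\Sigma_T)}(0)$,
and lowers its covariance matrix by $\tau\Sigma_T(\rho\Gamma+\Sigma_T)^{-1}\Sigma_T$. So the
integrand equals
\[
-\tau\,\mathsf g_{\tau(\rho\Gamma+\Sigma_T)}(0)\,
\tr\big(\Sigma_T(\rho\Gamma+\Sigma_T)^{-1}\Sigma_T\big)\le-c\,(\tr\Sigma_T)^2 .
\]
The constant does not depend on $T$, because $\tr\Sigma_T\le\kappa\tr\Gamma$. Letting
$n\to\infty$ in \eqref{step} we get $r\le\tr\Sigma_T-c(\tr\Sigma_T)^2$. Letting $T\to\infty$
we get $r\le r-cr^2$, so that $r=0$. \qed

\subsection{Coarse graining of the path}

We next show that the path is slow with exponentially high probability. For given $T>0$, put
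$I_j=[(j-1)T,jT)$.

\begin{lemma}\label{l:skel}
Let $d\le2\alpha$. There is $C_0=C_0(d,\alpha)$ with the following property. For every
$\eps\in(0,1/2]$ there are an integer $\ell\ge1$ and $c>0$ such that, with
\[
T=\ell^\alpha/\eps,\qquad n=\lfloor t/T\rfloor,
\]
the following holds for all large $t$. There is a set $\cS$ of at most $e^{C_0n}$ paths
$S:[0,nT)\to\Z^d$, each constant on every $I_j$, such that with $\mu_t$-probability at least
$1-2e^{-ct}$ some $S\in\cS$ satisfies
\begin{equation}\label{close}
\int_0^{nT}\one\{|X_s-S_s|\le C_0\ell\}\,ds\ge\frac{nT}2 .
\end{equation}
\end{lemma}

\noindent{\bf Proof} In this proof $C$ and $C_1$ depend only on $d$ and $\alpha$. Choose
$\ell\ge1/k_\eps$ with $\ell^\alpha\ge C_\eps$. Put $D(x)=\log(1+|x|/\ell)$, which is a
subadditive function. Let $H\succeq H_t$ and $\Delta=X_{s'}-X_s$, with $0\le s'-s\le2T$. By
Proposition \ref{p:slow}, $1-\av{\cos k\cdot\Delta}_H\le3|\ell k|^\alpha$ for
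$|k|\le1/\ell$. The truncation inequality for characteristic functions, applied to each
coordinate, gives $\av{\one\{|\Delta|>y\ell\}}_H\le Cy^{-\alpha}$ for $y\ge1$. Consequently
\begin{equation}\label{meanD}
\av{D(\Delta)}_H\le C .
\end{equation}
We turn this into an exponential estimate, treating large and moderate increments
separately.

{\it Large increments.} Let $f(x)=\delta+2D(x)\one\{|x|>R\}$, and let $J_f$ be the sum of
$f$ over the jumps of $X$ during $[0,t]$. Put $b=\alpha/4$. Since
$\sum_xa(x)|x|^{\alpha/2}<\infty$, we can choose $\delta>0$ and $R$ such that
\[
\kappa\sum_xa(x)\big(e^{bf(x)}-1\big)\le\frac b{2T} .
\]
Tilting $P_\kappa$ by $e^{bJ_f}$ produces the walk with the larger jump measure
$\kappa ae^{bf}$. By \eqref{decr}, this does not increase the mean of $e^{F_t}$. Hence
$\mu_t(e^{bJ_f})\le E_\kappa e^{bJ_f}\le e^{bt/2T}$, and
\begin{equation}\label{ev1}
\mu_t(J_f>t/T)\le e^{-bt/2T}.
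\end{equation}
Choose an integer $Q$ such that $\log(1+qR)\le(Q+\delta q)/2$ for all $q\ge0$. For any
$x_1,\dots,x_q$ we then have
\begin{equation}\label{split}
D\Big(\sum_ix_i\Big)\le\log(1+qR)+\sum_{i:\,|x_i|>R}D(x_i)
\le\max\Big(Q,\ \sum_if(x_i)\Big).
\end{equation}

{\it Moderate increments.} Define
\[
g(x)=\sum_{j=0}^Q\prod_{i=1}^d\Big(1-\frac{|x^{(i)}|}{2^j\ell}\Big)_+,\qquad
\phi=Q+1-g\ge0 ,
\]
where $x^{(i)}$ are the coordinates of $x$. The function $g$ has finite support, and its
Fourier transform $\hat g$ is nonnegative and bounded. The $j$-th term of $g$ vanishes if
$\max_i|x^{(i)}|\ge2^j\ell$, and it differs from $1$ by at most $d|x|/(2^j\ell)$. Therefore
\begin{equation}\label{phi}
\phi\le C(1+D),\qquad \min(D,Q)\le C(1+\phi).
\end{equation}
Let $\Phi=\iint\phi(X_{s'}-X_s)\,ds\,ds'$, where the integral is over the pairs
$0<s<s'<t$ with $s'-s<2T$. Since $\psi\le2$, there is $v_0>0$, independent of $t$, such that
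\[
v_0\,\hat g(k)\le\tfrac12\nu\beta^2e^{-\rho\tau\psi(k)}\qquad
\text{for all $k$ and all $\tau\le2T$.}
\]
So for $0\le v\le v_0$ the function $H_t+v\Phi$ belongs to $\cP$ up to an additive constant.
Since $F_t\succeq2H_t$, up to this constant $F_t+v\Phi\succeq H_t$. By \eqref{meanD} and
\eqref{phi},
\[
\frac d{dv}\log\mu_t(e^{v\Phi})=\av{\Phi}_{F_t+v\Phi}\le C_1tT ,\qquad0\le v\le v_0 .
\]
It follows that
\begin{equation}\label{ev2}
\mu_t(\Phi>2C_1tT)\le e^{-v_0C_1tT}.
\end{equation}

{\it Construction of $S$.} Suppose that neither of the events in \eqref{ev1} and \eqref{ev2}
occurs, and that $n\ge Q\vee1$. Each jump lies between $s$ and $s'$ for a set of pairs
$(s,s')$ with $s'-s<2T$ of measure at most $2T^2$. So \eqref{split} and \eqref{phi} give
\[
\iint_{|s-s'|<2T}D(X_s-X_{s'})\,ds\,ds'\le C(tT+\Phi+T^2J_f)\le CnT^2 ,
\]
where $s,s'\in[0,t]$. For $1\le j\le n$ choose $s_j\in I_j$ at which
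$\int_{(I_j\cup I_{j+1})\cap[0,t]}D(X_s-X_{s_j})\,ds$ does not exceed its average over
$I_j$. Let $S^j$ be a point of $\ell\Z^d$ nearest to $X_{s_j}$, and put $S=S^j$ on $I_j$.
Then
\[
\sum_{j=1}^n\int_{(I_j\cup I_{j+1})\cap[0,t]}D(X_s-S^j)\,ds\le CnT .
\]
By Markov's inequality this implies \eqref{close}, if $C_0$ is large enough. Averaging
$D(S^j-S^{j-1})\le D(X_s-S^j)+D(X_s-S^{j-1})$ over $s\in I_j$, we also get
$\sum_{j\ge2}D(S^j-S^{j-1})\le Cn$. By \eqref{split}, $D(S^1)\le Q+J_f+C\le Cn$.

Thus $S$ is determined by a sequence $z_1,\dots,z_n\in\Z^d$, namely
$z_j=(S^j-S^{j-1})/\ell$ with $S^0=0$, which satisfies $\sum_j\log(1+|z_j|)\le Cn$. Let
$\cS$ consist of the paths given by all such sequences. Their number is at most
\[
e^{(d+1)Cn}\Big(\sum_{z\in\Z^d}(1+|z|)^{-d-1}\Big)^n\le e^{C_0n},
\]
after increasing $C_0$ if necessary. \qed

\subsection{Proof of Theorem \ref{t:low}}

Let $\widetilde\PP=W_t\,\PP$ be the size biased law of the particle system. By \eqref{u} and
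\eqref{laplace}, $\widetilde\PP=\int\widetilde\PP_X\,\mu_t(dX)$, where under
$\widetilde\PP_X$ the trajectories form a Poisson process with intensity
$e^{\beta L(X,Y)}\Pi(dY)$. For every event $A$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{test}
\EE W_t^{1/2}\le\PP(A)^{1/2}+\widetilde\PP(A^c)^{1/2}.
\end{equation}
We construct an event $A$ for which both terms are exponentially small.

Take $\ell,T,n,\cS$ from Lemma \ref{l:skel}, for a value of $\eps$ to be chosen at the end.
Until then, no constant depends on $\eps$, $\ell$ or $t$. Put $r=K\ell^\alpha$, where
$K=\max(1,(C_0/c_0)^\alpha)$. For $S\in\cS$ and a constant $b>0$ define
\[
h_S(Y)=b\int_0^{nT}p_r(Y_s-S_s)\,ds,\qquad
M_S=e^{-\int h_S\,d\Pi}\prod_Y\big(1+h_S(Y)\big),
\]
where the product is over the particles. We have $\int h_S\,d\Pi=b\nu nT<\infty$ and
$\EE M_S=1$.

Suppose that $X$ and $S$ satisfy \eqref{close}, and write $h=h_S$ and $L=L(X,\cdot)$. Since
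$e^{\beta L}\ge1+\beta L$ and $h/(1+h)\ge h-h^2$,
\begin{equation}\label{inv}
\log\widetilde\EE_XM_S^{-1}=\int\Big(h-\frac h{1+h}\,e^{\beta L}\Big)d\Pi
\le\int\big(h^2-\beta Lh+\beta Lh^2\big)\,d\Pi .
\end{equation}
We estimate the three terms. By \eqref{heat},
\[
w:=\int_0^\infty p_{r+\rho\tau}(0)\,d\tau\le C\ell^{\alpha-d}.
\]
First,
\[
\int h^2d\Pi=b^2\nu\int_0^{nT}\!\!\int_0^{nT}p_{2r+\rho|s-s'|}(S_s-S_{s'})\,ds\,ds'
\le2b^2\nu\,nT\,w .
\]
Second, condition on $Y_s=X_s$ and split $h$ into the contributions of the past and of the
future. By the Markov property, each has second moment at most $2b^2w^2$. Hence
$\int Lh^2d\Pi\le8b^2\nu tw^2\le Cb^2nT\ell^{\alpha-d}$. Third,
\[
\int Lh\,d\Pi=b\nu\int_0^t\!\!\int_0^{nT}p_{r+\rho|s-s'|}(X_s-S_{s'})\,ds'ds
\ge cb\,nT\ell^{\alpha-d}.
\]
To obtain this lower bound, keep the times $s$ counted in \eqref{close}, and the times $s'$
in the same block $I_j$ with $|s-s'|\le\ell^\alpha$. Since $T\ge2\ell^\alpha$, these $s'$
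form a set of measure at least $\ell^\alpha$. For such pairs
$|X_s-S_{s'}|\le c_0r^{1/\alpha}$, so the integrand is at least $c\ell^{-d}$ by
\eqref{heat}.

The right side of \eqref{inv} is therefore at most $-(cb-Cb^2)\,nT\ell^{\alpha-d}$. Since
$d\le2\alpha$,
\[
T\ell^{\alpha-d}=\ell^{2\alpha-d}/\eps\ge1/\eps .
\]
Fixing $b$ small, we obtain $c_1>0$, independent of $\eps$, such that
$\widetilde\EE_XM_S^{-1}\le e^{-2c_1n/\eps}$ whenever \eqref{close} holds. Put
\[
A=\Big\{\max_{S\in\cS}M_S\ge e^{c_1n/\eps}\Big\}.
\]
By Markov's inequality and Lemma \ref{l:skel},
\[
\PP(A)\le e^{(C_0-c_1/\eps)n},\qquad
\widetilde\PP(A^c)\le\mu_t\big(\text{\eqref{close} fails for all }S\in\cS\big)
+e^{-c_1n/\eps}.
\]
We now choose $\eps<\min(1/2,c_1/C_0)$. Then both probabilities decay exponentially in $t$,
and \eqref{frac} follows from \eqref{test}.

By \eqref{frac} and the Borel-Cantelli lemma, $W_t$ decays exponentially along the integers,
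almost surely. Since $u_t$ is nondecreasing in $t$, this gives $\lambda_0<\lambda_1$. By
H\"older's inequality, $1=\EE W_t\le(\EE W_t^{1/2})^{2/3}(\EE W_t^2)^{1/3}$, so that
$\lambda_2>\lambda_1$. The remaining inequalities follow from part (c) of the Proposition in
the Appendix. \qed

\subsection{An estimate for the annealed walk when $d>2\alpha$}

Let $d>2\alpha$, $Z_t=Z(F_t)$ and $\hat\mu_t(k)=\mu_t(\cos k\cdot X_t)$. Note that
$\hat\mu_t\ge0$ by \eqref{decr}. By \eqref{link}, the chains which pass over a given time
have total weight at most $K_1\int_0^\infty\tau\,p_{\rho\tau}(0)d\tau=B$. Thus, if $[0,t]$
is cut at $n$ points, and $F'$ is the weight of the chains which lie inside one of the
pieces, then
\begin{equation}\label{cut}
F'\le F_t\le F'+nB .
\end{equation}

\begin{lemma}\label{l:ir}
For $k\in[-\pi,\pi]^d\setminus\{0\}$,
\[
\int_0^\infty\hat\mu_t(k)\,dt\le\frac{e^B}{\kappa\,\psi(k)} .
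\]
\end{lemma}

\noindent{\bf Proof} Put $z_t(k)=Z_t\hat\mu_t(k)=E_\kappa[e^{F_t}e^{ik\cdot X_t}]\ge0$.
Expand $e^{F_t}$ as a sum over finite families of chains, and attach to each chain the
interval $[s_1,s_n]$. The union of these intervals has finitely many components. The weight
of the chains in a component depends only on the increments of $X$ over that component.
Decomposing according to the first component, say $[s,s+\tau]$, we get
\[
z_t(k)=e^{-\kappa\psi(k)t}+\int_0^te^{-\kappa\psi(k)s}
\int_{(0,t-s]}z_{t-s-\tau}(k)\,\sigma_k(d\tau)\,ds .
\]
Here $\sigma_k(d\tau)$ is the $P_\kappa$-mean of $\cos k\cdot X_\tau$ times the total weight
of the families whose intervals have union $[0,\tau]$. The weights are nonnegative, so
$|\sigma_k|\le\sigma_0$.

By \eqref{laplace}, $t^{-1}\log Z_t\to\bar\lambda:=\lambda_1-\nu\beta\ge0$. Take Laplace
transforms in $t$ at a point $\lambda>\bar\lambda$, and denote them by a tilde. Then
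$\tilde z(0)<\infty$ and $\lambda\tilde z(0)=1+\tilde\sigma_0\,\tilde z(0)$, which implies
$\tilde\sigma_0<\lambda$. Hence
\[
(\lambda+\kappa\psi(k))\,\tilde z(k)=1+\tilde\sigma_k\,\tilde z(k)\le1+\lambda\tilde z(k),
\]
that is, $\tilde z(k)\le1/(\kappa\psi(k))$. By \eqref{cut}, $B+\log Z_t$ is subadditive, so
$Z_t\ge e^{\bar\lambda t-B}$. Therefore $\hat\mu_t(k)\le e^Be^{-\bar\lambda t}z_t(k)$, and
the lemma follows on letting $\lambda\downarrow\bar\lambda$. \qed

\subsection{Proof of Theorem \ref{t:high}}

Let $F^\circ=\sum_{j=1}^mF_t(X^j)$. The difference $F^m_t-F^\circ$ is the weight of the
chains with at least two different labels, so $F_t^m\succeq F^\circ$. By \eqref{laplace},
\begin{equation}\label{Wm}
\EE W_t^m=\frac{Z(F^m_t)}{Z(F^\circ)}=\mu_t^{\otimes m}\big(e^{F^m_t-F^\circ}\big).
\end{equation}

We begin with (c). A chain with two different labels has a link whose labels differ. By
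\eqref{link},
\[
F^m_t-F^\circ\le K_m\sum_{j=2}^m\int_0^tV_j(s,X^j_s)\,ds,\qquad
V_j(s,x)=\sum_{i<j}\int_0^tp_{\rho|s-s'|}(x-X^i_{s'})\,ds' .
\]
Fix $X^1,\dots,X^{j-1}$. By \eqref{fourier} and $\hat\mu_\tau\ge0$,
\[
\sup_{s,x}\ \mu_\tau\big(V_j(s,x+X_\tau)\big)\le v(\tau):=
(m-1)\int\frac{2\,\hat\mu_\tau(k)}{\rho\,\psi(k)}\,dk ,
\]
and Lemma \ref{l:ir} gives $\int_0^\infty v(\tau)d\tau\le2(m-1)e^BG^*/(\rho\kappa)$.

Let $0=s_0<s_1<\dots<s_n<t$. By \eqref{cut}, $\mu_t$ is at most $e^{nB}$ times the measure
under which the increments over the $n+1$ pieces are independent, each with the annealed law
for its own length. Consequently
\[
\mu_t\Big(\prod_{i=1}^nV_j(s_i,X_{s_i})\Big)\le e^{nB}\prod_{i=1}^nv(s_i-s_{i-1}).
\]
Expanding the exponential and recalling \eqref{const}, we find
\[
\mu_t\Big(\exp\Big\{K_m\int_0^tV_j(s,X_s)\,ds\Big\}\Big)
\le\sum_{n\ge0}\Big(K_me^B\int_0^\infty v(\tau)\,d\tau\Big)^n
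\le\sum_{n\ge0}\Big(\frac{\bar\kappa_m}\kappa\Big)^n .
\]
Let $\kappa>\bar\kappa_m$, and integrate out $X^m,X^{m-1},\dots,X^2$ successively in
\eqref{Wm}. This yields
\[
\sup_t\EE W_t^m\le(1-\bar\kappa_m/\kappa)^{-(m-1)},
\]
and so $\lambda_1=\dots=\lambda_m$. By the Paley-Zygmund inequality,
$\inf_t\PP(W_t\ge1/2)>0$. Thus $\lambda_0\ge\lambda_1$ with positive probability, and part
(b) of the Proposition in the Appendix gives $\lambda_0=\lambda_1$.

We turn to (a) and (b). If $H$ does not depend on $\kappa$, then
$\kappa\,\partial_\kappa\log Z(H)=\av{J}_H-m\kappa t$. By \eqref{Wm} and Lemma
\ref{l:gin}(b),
\[
\kappa\,\partial_\kappa\log\EE W_t^m=\av{J}_{F_t^m}-\av{J}_{F^\circ}\le0 .
\]
Hence $\lambda_m-\lambda_1$ is nonincreasing in $\kappa$. By part (a) of the Proposition in
the Appendix it is continuous, and it is at least $\lambda_m(0)-\lambda_1(0)-\kappa$, where
$\lambda_m(0)$ is the value at $\kappa=0$. It vanishes for $\kappa>\bar\kappa_m$. So it is
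positive exactly on an interval $[0,\kappa_m)$, and
\[
\frac{\nu\beta}{1-m\theta}-\frac{\nu\beta}{1-\theta}\le\kappa_m\le\bar\kappa_m ,
\]
which is (b). The thresholds are nondecreasing because $\lambda_m$ is nondecreasing in $m$.
Finally, by part (c) of the same Proposition, $\lambda_m>\lambda_1$ is equivalent to
$m$-intermittency. \qed

Corollary \ref{c:srw} is the case $\alpha=2$ of Theorems \ref{t:low} and \ref{t:high}.

\subsection{Proof of Theorem \ref{t:path}}

Let $d\le2\alpha$. Proposition \ref{p:slow} with $H=F_t$ shows that, for all $k\in\R^d$ and
$\eps>0$,
\[
\limsup_{t\to\infty}\big(1-\mu_t(\cos t^{-1/\alpha}k\cdot X_t)\big)\le\eps|k|^\alpha .
\]
Hence $t^{-1/\alpha}X_t\to0$ in law.

Let $d>2\alpha$, and suppose that $t^{-1/\alpha}X_t\to0$ in law. Then
$\hat\mu_{\tau|k|^{-\alpha}}(k)\to1$ as $k\to0$, for every $\tau>0$. Since $\hat\mu_t\ge0$,
Fatou's lemma gives $|k|^\alpha\int_0^\infty\hat\mu_t(k)\,dt\to\infty$. This contradicts
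Lemma \ref{l:ir}. \qed

\section*{Appendix}

For simple random walks most of the following facts are in \cite{GH,GHM2}. We include the
proofs because our kernels are more general.
\medskip

\noindent{\bf Proposition} {\it {\rm(a)} If $m\theta\ge1$, then $\lambda_m=\infty$. If
$m\theta<1$, then the limit $\lambda_m=\lambda_m(\kappa)$ exists, and
\[
\lambda_m(0)=\frac{\nu\beta}{1-m\theta},\qquad
0\le\lambda_m(\kappa)-\lambda_m(\kappa')\le\kappa'-\kappa\quad
\text{for }0\le\kappa\le\kappa'.
\]

{\rm(b)} For $\kappa>0$, $\lambda_0$ is almost surely constant, and
$\lambda_0\le\lambda_1\le\lambda_2\le\cdots$.

{\rm(c)} If $j\ge2$ and $\lambda_{j-1}<\lambda_j<\infty$, then $\lambda_j<\lambda_{j+1}$.}
\medskip

\noindent{\bf Proof} (a) For $\kappa=0$, \eqref{chains} gives
$t^{-1}F_t^m\to\nu m\beta\sum_{n\ge1}(m\theta)^n$. This determines $\lambda_m(0)$, which is
infinite if $m\theta\ge1$. By \eqref{decr}, $\EE u_t^m$ is nonincreasing in $\kappa$. A walk
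of rate $\kappa'$ is a walk of rate $\kappa$ with additional jumps, and the $m$ walks make
no additional jump with probability $e^{-m(\kappa'-\kappa)t}$. This proves everything except
the existence of the limit.

Let $m\theta<1$, and let $A_t$ be the indicator of $\{X^1_t=\dots=X^m_t=0\}$. Omitting the
chains which pass over a given time, we see that $E_\kappa[A_te^{F^m_t}]$ is
supermultiplicative in $t$. It lies between $e^{-m\kappa t}$ and $e^{Ct}$, so it has an
exponential growth rate. Since $A_t\in\cP$, Lemma \ref{l:gin}(a) gives
$p_{\kappa t}(0)^m\le\av{A_t}_{F^m_t}\le1$. So $E_\kappa e^{F^m_t}$ has the same growth
rate.

(b) The inequalities follow from Jensen's inequality and, for $\lambda_0\le\lambda_1$, from
the Borel-Cantelli lemma along the integers. Let $\vartheta_y$ shift the particle system by
$y$ in space and by $1$ in time. Since $u_{t+1}\ge p_\kappa(y)\,u_t\circ\vartheta_y$, we
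have $\lambda_0\ge\lambda_0\circ\vartheta_y$. The two sides have the same law, so they are
equal almost surely, for every $y$. Hence $\lambda_0$ is invariant under spatial shifts. The
families of particles started from different sites are independent and identically
distributed, so $\lambda_0$ is constant.

(c) By the Cauchy-Schwarz inequality,
$(j+1)\lambda_{j+1}\ge2j\lambda_j-(j-1)\lambda_{j-1}>(j+1)\lambda_j$. \qed

\begin{thebibliography}{99}
\bibitem{ADS} S. Athreya, A. Drewitz, R. Sun, Subdiffusivity of a random walk among a
Poisson system of moving traps on $\Z$, Math. Phys. Anal. Geom. 20 (2017).
\bibitem{BP} V. Betz, S. Polzer, Effective mass of the polaron: a lower bound, Comm. Math.
Phys. 399 (2023) 173-188.
\bibitem{Bi} M. Birkner, A condition for weak disorder for directed polymers in random
environment, Electron. Comm. Probab. 9 (2004) 22-25.
\bibitem{BGT1} T. Bojdecki, L.G. Gorostiza, A. Talarczyk, Limit theorems for occupation time
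fluctuations of branching systems I: Long-range dependence, Stoch. Proc. Appl. 116 (2006)
1-18.
\bibitem{BGT2} T. Bojdecki, L.G. Gorostiza, A. Talarczyk, Limit theorems for occupation time
fluctuations of branching systems II: Critical and large dimensions, Stoch. Proc. Appl. 116
(2006) 19-35.
\bibitem{BGT} T. Bojdecki, L.G. Gorostiza, A. Talarczyk, Occupation time limits of
inhomogeneous Poisson systems of independent particles, Stoch. Proc. Appl. 118 (2008) 28-52.
\bibitem{Bo} E. Bolthausen, A note on the diffusion of directed polymers in a random
environment, Comm. Math. Phys. 123 (1989) 529-534.
\bibitem{CGM} F. Castell, O. G\"un, G. Maillard, Parabolic Anderson model with a finite
number of moving catalysts, in: Probability in Complex Physical Systems, Springer Proc.
Math. 11, 2012.
\bibitem{CG} J.T. Cox, D. Griffeath, Large deviations for Poisson systems of independent
random walks, Z. Wahrschein. verw. Geb. 66 (1984) 543-558.
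\bibitem{DGW} D.A. Dawson, L.G. Gorostiza, A. Wakolbinger, Occupation time fluctuations in
branching systems, J. Theor. Probab. 14 (2001) 729-796.
\bibitem{DW} J.-D. Deuschel, K. Wang, Large deviations for the occupation time functional of
a Poisson system of independent Brownian particles, Stoch. Proc. Appl. 52 (1994) 183-209.
\bibitem{GH} J. G\"artner, F. den Hollander, Intermittency in a catalytic random medium,
Ann. Probab. 34 (2006) 2219-2287.
\bibitem{GHM1} J. G\"artner, F. den Hollander, G. Maillard, Intermittency on catalysts, in:
Trends in Stochastic Analysis, London Math. Soc. Lecture Note Ser. 353, Cambridge Univ.
Press, 2009, 235-248.
\bibitem{GHM2} J. G\"artner, F. den Hollander, G. Maillard, Quenched Lyapunov exponent for
the parabolic Anderson model in a dynamic random environment, in: Probability in Complex
Physical Systems, Springer Proc. Math. 11, 2012.
\bibitem{Gi} J. Ginibre, General formulation of Griffiths' inequalities, Comm. Math. Phys.
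16 (1970) 310-328.
\bibitem{KS} H. Kesten, V. Sidoravicius, Branching random walk with catalysts, Electron. J.
Probab. 8 (2003), no. 5.
\bibitem{La} H. Lacoin, Influence of spatial correlation for directed polymers, Ann. Probab.
39 (2011) 139-175.
\bibitem{MV} C. Mukherjee, S.R.S. Varadhan, Identification of the polaron measure I: Fixed
coupling regime and the central limit theorem for large times, Comm. Pure Appl. Math. 73
(2020) 350-383.
\bibitem{Se} M. Sellke, Almost quartic lower bound for the Fr\"ohlich polaron's effective
mass via Gaussian domination, Duke Math. J. 173 (2024).
\end{thebibliography}

\end{document}
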